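# Optimal rates of estimation for Poisson count processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Poisson count processes whose unobserved intensity obeys a contractive recursion $\lambda_{t+1}=f(\lambda_t,N_t)$, and we determine how accurately $f$ can be learned from the counts. The local minimax risk is, up to logarithmic factors, a penalized quantization error of the stationary distribution, and a single estimator attains it for all $f$. For intensities bounded by $M$ we compute the minimax exponent for every degree of smoothness. This settles a conjecture of Wechsung and Neumann, who expected the rate $n^{-2/3}$ for Lipschitz functions. That rate is correct if the contraction constant of $f$ in $\lambda$ exceeds $e^{-H}$, where $H$ is the entropy of the Poisson$(M)$ distribution. Below this threshold the optimal rate is faster by a power of $n$. A corresponding entropy threshold holds for the linear INGARCH(1,1) model.

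## 1. Introduction

Observation-driven models are a standard tool for time series of counts. In their basic form, the count $N_t$ is conditionally Poisson with a hidden intensity $\lambda_t$, which is updated by $\lambda_{t+1}=f(\lambda_t,N_t)$. Neumann [13] showed that a contractive condition on $f$ implies stationarity, ergodicity and absolute regularity of the counts, and he used this to test a given specification of $f$. Doukhan and Neumann [6] later weakened the condition. The statistical question behind these results is how well $f$ can be recovered when no specification is available.

For GARCH models with continuous innovations, Bühlmann and McNeil [3] proposed to regress repeatedly on estimated volatilities; see also Deng, Shen and Chan [5]. Meister and Kreiss [12] showed that the usual nonparametric rates are nearly optimal in those models. For counts with bounded intensities, Wechsung and Neumann [16] proved that a least squares estimator, defined by a non-convex minimization, has squared error $O_P(n^{-2/3}(\log n)^2)$. They conjectured that $n^{-2/3}$ is the optimal rate. We know of no lower bound in the literature.

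The difficulty comes from the discreteness that also prevents the intensities from being mixing in general ([13], Remark 3). The distribution of the regressor $\lambda_t$ may live on a Cantor set, and this set moves whenever $f$ is perturbed. We show that these effects determine the rate.

Section 2 introduces the model and a number $Q_n(f)$ that measures the complexity of the stationary distribution. In Section 3 we show that $Q_n(f)$ is the local minimax risk up to logarithmic factors. Section 4 contains the explicit minimax exponent, the answer to the conjecture and the application to the linear model. The proofs are collected in Section 5.

## 2. The model and its stationary distribution

Fix $M\in(0,\infty]$, and let $\mathbb I=[0,M]$ if $M<\infty$ and $\mathbb I=[0,\infty)$ otherwise. Put $X_t=(\lambda_t,N_t)$ and $\mathcal B_t=\sigma(\lambda_1,N_1,\dots,N_t)$. We assume that

$$N_t\mid\mathcal B_{t-1}\sim\operatorname{Poisson}(\lambda_t),\qquad \lambda_{t+1}=f(\lambda_t,N_t),\tag{2.1}$$

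where $f:\mathbb I\times\mathbb N_0\to\mathbb I$ satisfies

$$|f(\lambda,y)-f(\lambda',y')|\le\kappa_1|\lambda-\lambda'|+\kappa_2|y-y'|,\qquad f(0,0)\le A.\tag{2.2}$$

Here $\kappa_1,\kappa_2>0$ and $\kappa:=\kappa_1+\kappa_2<1$. We take $A=M$ if $M<\infty$.

We also fix a smoothness $s\ge1$ and put $\ell=\lceil s\rceil-1$. If $s>1$, we require for some $\Lambda>0$ that

$$|\partial_\lambda^\ell f(\lambda,y)-\partial_\lambda^\ell f(\lambda',y)|\le\Lambda|\lambda-\lambda'|^{s-\ell}.\tag{2.3}$$

Let $\mathcal F$ be the class of these functions. For $s=1$ we recover the model of [13] if $M=\infty$, and the class of [16] if $M<\infty$. For $\tau>0$, let $\mathcal F^\tau$ consist of those $f\in\mathcal F$ that are at least $\tau$ and satisfy (2.2) and (2.3) with $\kappa_1-\tau$, $\kappa_2-\tau$ and $\Lambda-\tau$.

By Theorems 2.1 and 3.1 of [13], the chain $(X_t)$ has a unique stationary distribution $\pi_f$. Its stationary version is ergodic, and $\lambda_t$ is a function of the past counts. We observe $N_1,\dots,N_n$ from this version. The risks of an estimator $\hat f$ and of a forecast $\hat\lambda$, both computed from the observations, are

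$$R(\hat f,f)=E_f\int(\hat f-f)^2\,d\pi_f,\qquad R'(\hat\lambda,f)=E_f(\hat\lambda-\lambda_{n+1})^2 .$$

The loss in $R$ is the one used in [16].

Let $d((\lambda,y),(\lambda',y'))=\min\{1,|\lambda-\lambda'|+|y-y'|\}$, and define

$$Q_n(f)=\inf_S\Big\{\frac{|S|}{n}+\int d(x,S)^{2s}\,\pi_f(dx)\Big\},\tag{2.4}$$

where $S$ runs through the finite non-empty subsets of $\mathbb I\times\mathbb N_0$. The integral is a quantization error in the sense of Graf and Luschgy [7].

We write $u\lesssim v$ if $u\le C(\log n)^Cv$ for all $n\ge C$, where $C$ depends only on $\mathcal F$ and $\tau$. Since $\pi_f$ has exponential tails (Lemma 5.1), an equidistant grid shows that

$$n^{-1}\le Q_n(f)\lesssim n^{-2s/(2s+1)}.\tag{2.5}$$

## 3. Optimal estimation of the intensity function

Put $B=\lceil(\log n)^2\rceil$, $B'=B\wedge M$, $Y_t=N_t\wedge B$ and $\mathbb D=[0,B']\times\{0,\dots,B\}$. A *cell* of length $r$ in row $y$ is a set $[kr,(k+1)r)\times\{y\}$, where $k\in\mathbb N_0$ and

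$$r\in\mathcal R=\{2^{-j}:0\le j\le\lceil\log_2n\rceil\}.$$

We draw a random function $G$ on $\mathbb D$ as follows. Start with the cells of length one that meet $\mathbb D$. Bisect each cell with probability $1/2$, and repeat with the halves as long as the lengths stay in $\mathcal R$. On each final cell $[x,x+r)\times\{y\}$, let $G(z,y)$ be $P((z-x)/r)$, truncated to $[0,B']$. Here $P$ is drawn uniformly from the polynomials of degree at most $\ell$ with coefficients in $n^{-1}\mathbb Z\cap[-n,n]$. Let $w(G)$ denote the probability of $G$.

The intensities are estimated in $B$ rounds. Put $Z^0_t=0$ and $Z_1^k=0$. For $k=1,\dots,B$ and $t=2,\dots,n$, set $x_t^k=(Z^{k-1}_{t-1},Y_{t-1})$, and let $Z_t^k$ be the average of $G(x_t^k)$ with weights proportional to

$$w(G)\exp\Big(-\frac1{2B^2}\sum_{u=2}^{t-1}\big(Y_u-G(x^k_u)\big)^2\Big).$$

Thus $Z_t^k$ depends only on $N_1,\dots,N_{t-1}$. With $Z_t=Z_t^B$, let $\hat f_n\in\mathcal F$ minimize

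$$\sum_{t=2}^n\big(Z_t-g(Z_{t-1},N_{t-1})\big)^2\tag{3.1}$$

over $g\in\mathcal F$, up to an additive error of one. For measurability, choose it from a fixed countable dense subset of $\mathcal F$.

To obtain a forecast $\hat\lambda_{n+1}$, compute the estimator from the first $\lfloor n/2\rfloor$ observations and truncate it at $B$. Then run the recursion (2.1) with this function through the last $B$ observations, starting from zero.

We call an estimator *contractive* if its values are functions $\mathbb I\times\mathbb N_0\to\mathbb I$ that are $\kappa_1$-Lipschitz in $\lambda$. Both $\hat f_n$ and the estimator of [16] are contractive.

**Theorem 3.1.**

(i) *For every $f\in\mathcal F$,*
$$R(\hat f_n,f)+R'(\hat\lambda_{n+1},f)\lesssim Q_n(f).$$

(ii) *Let $f\in\mathcal F^\tau$ and $U_n(f)=\{g\in\mathcal F:\int(g-f)^2d\pi_g\le Q_n(f)\}$. Then $Q_n(g)\lesssim Q_n(f)$ for all $g\in U_n(f)$. Every forecast $\hat\lambda$ and every contractive estimator $\hat f$ satisfy*
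$$\sup_{g\in U_n(f)}R'(\hat\lambda,g)\gtrsim Q_n(f),\qquad \sup_{g\in U_n(f)}R(\hat f,g)\gtrsim Q_n(f).$$

Hence our procedures are minimax up to logarithmic factors on all the shrinking neighbourhoods $U_n(f)$ simultaneously. We have not tried to optimize the powers of the logarithm.

**Remark 1.** The idea of regressing on the previous round's estimates is due to Bühlmann and McNeil [3]. The average over partitions is a version of context tree weighting [17], whose recursion computes all $Z_t$ in polynomial time. For $s=1$, problem (3.1) reduces to a finite convex quadratic program, so no non-convex minimization is needed. In regression with observed covariates, adaptive partitions for arbitrary designs were studied by Binev et al. [2], and adaptation to the dimension of the design by Kpotufe [10].

**Remark 2.** Nearby functions can have mutually singular stationary distributions. An arbitrarily irregular estimator could then exploit the digits of its argument. This is why (ii) concerns contractive estimators. There is no restriction on the forecasts, and none on the estimators in Theorem 4.1 below.

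## 4. The minimax rate and the linear model

Let $M<\infty$, let $p$ be the Poisson$(M)$ distribution, and put $\chi=\log(1/\kappa_1)$. For a distribution $\nu$ on $\mathbb N_0$, write $H(\nu)$ for its entropy and $K(\nu)$ for its Kullback–Leibler divergence from $p$. Define

$$\gamma=\inf_\nu\frac{2s\chi+K(\nu)}{2s\chi+K(\nu)+\min\{H(\nu),\chi\}},\tag{4.1}$$

where $\nu$ has finite support. Let $\Gamma(\theta)=\log\sum_yp(y)^\theta$, and let $\theta_0\in(0,1)$ be the unique solution of $\Gamma(\theta)=2s\chi\theta$.

**Theorem 4.1.** *Let $M<\infty$ and $R_n^*=\inf_{\hat f}\sup_{f\in\mathcal F}R(\hat f,f)$, where the infimum is over all estimators.*

(i) *We have $n^{-\gamma-o(1)}\le R_n^*\lesssim n^{-\gamma}$, and*
$$\frac1{1-\gamma}=2s+\max_{\theta_0\le\theta\le1}\frac{\chi-\Gamma(\theta)}{\theta\chi}.\tag{4.2}$$

(ii) *If $\kappa_1\ge e^{-H(p)}$, then $\gamma=2s/(2s+1)$. If $\kappa_1>e^{-H(p)}$, then moreover $R_n^*\gtrsim n^{-2s/(2s+1)}$.*

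(iii) *If $\kappa_1<e^{-H(p)}$, then $\gamma>2s/(2s+1)$.*

*The same statements hold for the minimax risk of forecasts.*

For $s=1$, part (ii) proves the conjecture of [16], up to logarithmic factors, above the threshold $e^{-H(p)}$. Part (iii) disproves it below the threshold.

**Remark 3.** The threshold is about $0.27$ for $M=1$ and about $0.72$ for $M=0.1$. For $M=s=1$ and $\kappa_1=0.1$ one finds $\gamma\approx0.73$. As $\kappa_1\to0$, the exponent tends to the parametric value one.

The formula has the following meaning. There are about $e^{LH(\nu)}$ histories of length $L$ with empirical distribution $\nu$. They have total probability about $e^{-LK(\nu)}$ and determine the intensity up to $e^{-L\chi}$. At this resolution there is room for only $e^{L\chi}$ different values. Below the threshold, the hardest part of the problem comes from atypical histories. A related transition in the multifractal spectrum of self-similar measures with overlaps was found by Barral and Feng [1].

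For a fixed function $f$, the relevant quantity is the entropy rate of the counts,

$$h(f)=E_fH(\operatorname{Poisson}(\lambda_1)).$$

**Theorem 4.2.**

(i) *If $f\in\mathcal F$ and $h(f)<\log(1/\kappa_1)$, then $Q_n(f)=O(n^{-\gamma'})$ for some $\gamma'>2s/(2s+1)$.*

(ii) *There is a set $\mathcal E\subset(0,1)$ of Hausdorff dimension zero with the following property. Let $f(\lambda,y)=\omega+a\lambda+by$ with $\omega,a,b>0$, $a+b<1$ and $a\notin\mathcal E$. If $h(f)\ge\log(1/a)$, then $Q_n(f)=n^{-2s/(2s+1)+o(1)}$.*

Part (i) applies to the linear model with $\kappa_1=a$. By Theorem 3.1, the classical exponent is therefore the local minimax exponent at an INGARCH(1,1) model with $a\notin\mathcal E$ if and only if $h(f)\ge\log(1/a)$.

## 5. Proofs

Throughout, $n$ is large, and $c,C>0$ are constants depending only on $\mathcal F$ and $\tau$ unless stated otherwise. A quantity is *negligible* if it is $O(n^{-k})$ for every $k$, with the same uniformity. In particular, $e^{-cB}$ is negligible. We abbreviate $\pi=\pi_f$ and $\pi(F)=\int F\,d\pi$.

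**Lemma 5.1.** *Let $f\in\mathcal F$ and $\bar\kappa=(1+\kappa)/2$.*

(i) *For all sufficiently small $u>0$,*
$$E(e^{u\lambda_{t+1}}\mid\mathcal B_{t-1})\le\exp(uA+u\bar\kappa\lambda_t).\tag{5.1}$$
*Moreover, $Ee^{u\lambda_t}\le Ce^{ux}$ if $\lambda_1=x$, and $Ee^{u\lambda_t}\le C$ under stationarity. If the chain is stationary or starts at $x\le B^{1/2}$, then $E[(1+\lambda_t+N_t)^2;\ \lambda_t\vee N_t>B]$ is negligible.*

(ii) *Chains started at $x$ and $x'$ can be coupled so that*
$$E|N_t-N_t'|=E|\lambda_t-\lambda_t'|\le\kappa^{t-1}|x-x'|.$$

(iii) *Let $\lambda_{t+1}=g(\lambda_t,y_t)$ and $\lambda'_{t+1}=g'(\lambda'_t,y_t)$, where $g'$ is $\kappa_1$-Lipschitz in $\lambda$. Then*
$$|\lambda_{t+1}-\lambda'_{t+1}|\le\kappa_1|\lambda_t-\lambda_t'|+|g-g'|(\lambda_t,y_t).$$
*If $\lambda_1=\lambda_1'$, then $\sum_{t\le m}(\lambda_t-\lambda_t')^2\le(1-\kappa_1)^{-2}\sum_{t<m}(g-g')^2(\lambda_t,y_t)$.*

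(iv) *Let two sequences of $B$ intensities be at least $\tau/2$ and differ termwise by at most $CB^{-3}$. Then the probabilities they assign to a word of $B$ counts, all at most $B$, differ by a factor of at most two.*

*Proof.* Since $f(\lambda,y)\le A+\kappa_1\lambda+\kappa_2y$, the left side of (5.1) is at most $\exp(uA+(u\kappa_1+e^{u\kappa_2}-1)\lambda_t)$. This gives (5.1). Iteration with Jensen's inequality bounds $Ee^{u\lambda_t}$, and Fatou's lemma gives the stationary case. For the counts, use $E(1+u)^{N_t}=Ee^{u\lambda_t}$.

The coupling in (ii) is constructed in the proof of Theorem 2.1 of [13]. Part (iii) follows from the triangle inequality and Young's convolution inequality. In (iv), the logarithm of the ratio is $O(B\cdot B^{-3}\cdot B)$. ∎

For $r\in\mathcal R$, put

$$\psi(r,y)=\sum_I\min\{r^{2s}\pi(I),1/n\},\qquad \psi(r)=\sum_y\psi(r,y),$$

where $I$ runs through the cells of length $r$ in row $y$.

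**Lemma 5.2.** *We have $\psi(r)\le3Q_n(f)$ and $Q_n(f)\lesssim\max_{r\in\mathcal R,\,y\le B}\psi(r,y)$.*

*Proof.* At most $3|S|$ cells of length $r$ have distance less than $r$ from a given set $S$. The remaining cells contribute at most $\pi(d(\cdot,S)^{2s})$ to $\psi(r)$. This proves the first bound.

Call a cell $I$ of length $r$ heavy if $r^{2s}\pi(I)\ge1/n$. No cell of minimal length is heavy. Let $S$ consist of one point from each heavy cell and one further point. If the longest cell containing $x$ that is not heavy has length $r$, then $d(x,S)\le2r$. Hence

$$Q_n(f)\le1/n+(1+4^s)\sum_{r\in\mathcal R}\psi(r).$$

Finally, $\psi(1)\ge1/n$, and the rows $y>B$ contribute a negligible amount. ∎

If $r$ is given and $I$ is an interval in one row, then $I^\alpha$ denotes $I$ extended by $\alpha r$ at both ends.

**Lemma 5.3.** *Let $f,g\in\mathcal F$ with $f\ge\tau/2$, and put $\Delta=\int(g-f)^2d\pi_g$.*

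(i) *The stationary laws of $k$ consecutive counts under $f$ and $g$ have total variation distance at most $C\sqrt{(k+B)\Delta}$, up to a negligible term.*

(ii) *$Q_n(g)\lesssim Q_n(f)+\Delta$.*

(iii) *If $g\ge\tau/2$ and $\|g-f\|_\infty\le B^{-3}r$ with $r\in\mathcal R$, then $\pi_g(I)\le2\pi_f(I^1)$, up to a negligible term, for every interval $I$ in one row.*

*Proof.* Let $P$ and $P'$ be the laws of $(\lambda_1,N_1,\dots,N_m)$ for the chains with functions $g$ and $f$, both started from the stationary intensity distribution of $g$. On this common space, let $X_t=(\lambda_t,N_t)$ and $X_t'=(\lambda'_t,N_t)$ be given by the recursions with $g$ and $f$.

The divergence of Poisson$(\lambda)$ from Poisson$(\lambda')$ is at most $(\lambda-\lambda')^2/\lambda'$. By the chain rule and Lemma 5.1(iii),

$$\operatorname{KL}(P\|P')\le C\,E_P\sum_{t\le m}(\lambda_t-\lambda'_t)^2\le Cm\Delta.\tag{5.2}$$

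By Lemma 5.1(ii), the counts under $P'$ agree after time $B$ with those of a stationary $f$-chain, except with negligible probability. Pinsker's inequality with $m=k+B$ gives (i).

For (ii), take $m=B$ and $F=d(\cdot,S)^{2s}$. Then

$$\pi_g(F)\le4^s\big(E_PF(X'_B)+E_P(\lambda_B-\lambda'_B)^2\big).$$

Densities satisfy $u\le2u'+2(\sqrt u-\sqrt{u'})^2$, and the squared Hellinger distance is at most the divergence. As $0\le F\le1$, we obtain

$$E_PF(X_B')\le2E_{P'}F(X_B')+2\operatorname{KL}(P\|P').$$

By Lemma 5.1(ii), $E_{P'}F(X'_B)-\pi_f(F)$ is negligible. Now apply (5.2).

In (iii), we have $|\lambda_t-\lambda_t'|\le B^{-3}r/(1-\kappa_1)\le r/2$. By Lemma 5.1(i) and (iv), $\pi_g(I)\le2P'(X'_B\in I^{1/2})$ up to a negligible term. The claim follows from Lemma 5.1(ii) and Markov's inequality, since $r\ge1/(2n)$. ∎

**Lemma 5.4.** *Let $\hat f$ be a contractive estimator based on $N_1,\dots,N_k$, and let $m\ge k+2B$. Put $\hat\lambda_{m+1-B}=0$ and $\hat\lambda_{t+1}=\hat f(\hat\lambda_t,N_t)\wedge B$. Then, up to a negligible term,*
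$$E_f(\hat\lambda_{m+1}-\lambda_{m+1})^2\le CR(\hat f,f)\qquad\text{for all }f\in\mathcal F.$$

*Proof.* Let $F=(\hat f\wedge B-f\wedge B)^2$. Then

$$|\hat\lambda_{t+1}-\lambda_{t+1}|\le\kappa_1|\hat\lambda_t-\lambda_t|+F(X_t)^{1/2}+(\lambda_{t+1}-B)_+ .$$

The function $F$ is determined by $\mathcal B_k$ and is $CB^2$-Lipschitz for $d$. Conditioning on $\mathcal B_k$ and using Lemma 5.1(ii), we obtain $EF(X_t)\le R(\hat f,f)$ up to a negligible term for $t>k+B$. Iterate the display and use Minkowski's inequality. ∎

**Proof of Theorem 3.1(i).** Write $Q=Q_n(f)$, and choose $S$ attaining (2.4) within a factor of two.

*Step 1: a partition.* Put $\Lambda_0=1$ if $s=1$ and $\Lambda_0=\Lambda\vee1$ otherwise. Fix $\varepsilon\in(0,1)$ with $\Lambda_0(2\varepsilon)^s\le(1-\kappa_1)/2$. Start from the cells of length one that meet $\mathbb D$. Bisect a cell $I$ of length $r$ whenever $r>\varepsilon\,d(I,S)$ and $r/2\in\mathcal R$.

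There are at most $CB^2$ cells longer than $\varepsilon$. For each shorter length, at most $(2/\varepsilon+2)|S|$ cells are bisected. The final partition therefore has $\lesssim|S|$ cells. The cell containing $x$ has length at most $\max\{\varepsilon d(x,S),1/n\}$.

For $g\in\mathcal F$, take on each cell the Taylor polynomial of degree $\ell$ at the left endpoint. Rescale it to the cell and round its coefficients to $n^{-1}\mathbb Z$. These coefficients are $O(B)$, because (2.2) and (2.3) bound the derivatives of orders $1,\dots,\ell$ by interpolation. The resulting function $G_g$ satisfies

$$|G_g(x)-g(x)|\le e(x):=\Lambda_0\big(\varepsilon d(x,S)\big)^s+C/n,\qquad x\in\mathbb D.\tag{5.3}$$

The number of different functions $G_g$ has logarithm $\lesssim|S|$. The truncation $G$ of $G_f$ to $[0,B']$ satisfies $\log(1/w(G))\lesssim|S|$.

*Step 2: the intensities.* The function $z\mapsto\exp(-(y-z)^2/(2B^2))$ is concave for $|y-z|\le B$. The regret bound for exponential weights ([4], Section 3.3) therefore gives, for every sequence of observations,

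$$\sum_{t=2}^n(Y_t-Z_t^k)^2\le\sum_{t=2}^n\big(Y_t-G(x_t^k)\big)^2+2B^2\log(1/w(G)).$$

Let $\|V\|^2=n^{-1}\sum_{t=2}^nEV_t^2$ and $\bar Y_t=E(Y_t\mid\mathcal B_{t-1})$. Both $Z_t^k$ and $G(x_t^k)$ are $\mathcal B_{t-1}$-measurable. Taking expectations yields

$$\|Z^k-\bar Y\|^2\le\|G(x^k)-\bar Y\|^2+2B^2\log(1/w(G))/n.\tag{5.4}$$

Put $D=|Z_{t-1}^{k-1}-\lambda_{t-1}|$. On $\{N_{t-1}\le B\}$ we have $d(x_t^k,S)^s\le2^s(d(X_{t-1},S)^s+D)$. By (5.3), (2.2) and the choice of $\varepsilon$, on this event

$$|G(x_t^k)-\lambda_t\wedge B'|\le\frac{1+\kappa_1}2\,D+d(X_{t-1},S)^s+C/n.\tag{5.5}$$

The norms of $\bar Y-\lambda$ and $\lambda-\lambda\wedge B'$ are negligible, and so is the contribution of $\{N_{t-1}>B\}$. The initial value $Z_1^{k-1}=0$ contributes $O(n^{-1/2})$ to the norm of $D$. Thus (5.4) and (5.5) give

$$\|Z^k-\lambda\|\le\frac{1+\kappa_1}2\|Z^{k-1}-\lambda\|+\eta,\qquad\text{where }\eta^2\lesssim Q.$$

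After $B$ rounds, $\|Z-\lambda\|^2\lesssim Q$.

*Step 3: the empirical loss.* We have

$$|Z_t-f(Z_{t-1},N_{t-1})|\le|Z_t-\lambda_t|+|Z_{t-1}-\lambda_{t-1}|.$$

So the value of (3.1) at $f$, and hence at $\hat f_n$, has expectation $\lesssim nQ$. Furthermore,

$$|(\hat f_n-f)(X_{t-1})|\le|Z_{t-1}-\lambda_{t-1}|+|\hat f_n(Z_{t-1},N_{t-1})-Z_t|+|Z_t-\lambda_t|.$$

It follows that

$$E\sum_{t<n}(\hat f_n-f)^2(X_t)\lesssim nQ.\tag{5.6}$$

*Step 4: the integrated loss.* Form a set $\mathcal N\subset\mathcal F$ by choosing one $g$ for each value of $G_g$. Then $\log|\mathcal N|\lesssim|S|$, and by (5.3) some $g^*\in\mathcal N$ satisfies $|\hat f_n-g^*|\le2e$ on $\mathbb D$.

Put $F_g=\min\{(g-f)^2,B^3\}$. This function equals $(g-f)^2$ on $\mathbb D$ and is $CB^3$-Lipschitz for $d$. We have $\pi(e^2)\le CQ$, and the complement of $\mathbb D$ contributes only negligible terms. Together with (5.6), this gives

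$$R(\hat f_n,f)\le2E\pi(F_{g^*})+CQ,\qquad E\sum_{t<n}F_{g^*}(X_t)\lesssim nQ.\tag{5.7}$$

Let $m=\lfloor(n-1)/B\rfloor$ and

$$T_g=\sum_{i=1}^m\Big\{\tfrac12E\big(F_g(X_{iB})\mid\mathcal B_{(i-1)B}\big)-F_g(X_{iB})\Big\}.$$

A random variable $V\in[0,1]$ satisfies $Ee^{-V}\le e^{-EV/2}$. Successive conditioning shows that $E\exp(T_g/B^3)\le1$. By Jensen's inequality, $E\max_{g\in\mathcal N}T_g\le B^3\log|\mathcal N|$.

By Lemma 5.1(ii), the $i$th conditional expectation is at least $\pi(F_g)-CB^3\kappa^{B-1}(1+\lambda_{(i-1)B+1})$, uniformly in $g$. Up to a negligible term, we obtain

$$\frac m2E\pi(F_{g^*})\le E\sum_{t<n}F_{g^*}(X_t)+B^3\log|\mathcal N|\lesssim nQ .$$

Now (5.7) gives $R(\hat f_n,f)\lesssim Q$. The bound for the forecast follows from Lemma 5.4 and $Q_{\lfloor n/2\rfloor}(f)\le3Q_n(f)$. ∎

The lower bounds use Assouad's method (see [15]) with the following family.

**Lemma 5.5.** *Let $f\in\mathcal F^\tau$ and $\psi(r,y)\ge n^{-3/2}$. Then there are*

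- *a family $\mathcal C$ of cells of length $r$ in row $y$, with $\pi(I)\ge n^{-3}$ and disjoint sets $I^1$,*
- *numbers $h_I>0$ for $I\in\mathcal C$, and*
- *functions $g_\sigma\in U_n(f)$ for $\sigma\in\{0,1\}^{\mathcal C}$,*

*with the following properties.*

(a) *$\sum_{I\in\mathcal C}h_I^2\pi(I)\gtrsim\psi(r,y)$.*

(b) *$0\le f-g_\sigma\le B^{-3}r$ everywhere, $f-g_\sigma=\sigma_Ih_I$ on $I^1$, and $f=g_\sigma$ outside row $y$.*

(c) *If $\sigma$ and $\sigma'$ differ in one coordinate, then the stationary laws of $2n$ counts under $g_\sigma$ and $g_{\sigma'}$ have total variation distance at most $1/4$.*

*Proof.* Put $v_I=\min\{r^{2s}\pi(I),1/n\}$. The cells with $\pi(I)<n^{-3}$ contribute $O(Bn^{-2})$ to $\psi(r,y)$, which is less than half of it.

Call a cell good if $\pi(I)\ge n^{-3}$ and every cell at most three positions away has mass at most $2\pi(I)$. Start from any cell of mass at least $n^{-3}$ and move repeatedly to a cell at most three positions away with more than twice the mass. We reach a good cell within $3\log_2n$ moves, and $v_I$ does not decrease on the way. Each good cell is reached from $O(\log n)$ cells. Hence the good cells in a suitable residue class of positions modulo seven form a family $\mathcal C$ with

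$$\sum_{I\in\mathcal C}v_I\ge c\,\psi(r,y)/\log n .$$

Let $\varphi$ be a smooth function with values in $[0,1]$, equal to one on $[-1,2]$ and supported in $(-2,3)$. Let $x_I$ be the left endpoint of $I$. Put $h_I=B^{-3}(v_I/\pi(I))^{1/2}$, which is at most $B^{-3}r^s$, and define

$$g_\sigma(\lambda,y')=f(\lambda,y')-\mathbf 1\{y'=y\}\sum_{I\in\mathcal C}\sigma_Ih_I\,\varphi\big((\lambda-x_I)/r\big).$$

The perturbation changes the constants in (2.2) and (2.3) by $O(B^{-3})$. Thus $g_\sigma\in\mathcal F$ and $g_\sigma\ge\tau/2$, and (a) and (b) hold.

By Lemma 5.3(iii) and goodness, the support of the bump at $I$ has $\pi_{g_\sigma}$-measure at most $C\pi(I)$. If $\sigma$ and $\sigma'$ differ only at $I$, it follows that

$$\int(g_\sigma-g_{\sigma'})^2d\pi_{g_\sigma}\le Ch_I^2\pi(I)\le CB^{-6}/n.$$

Lemma 5.3(i) now gives (c). Similarly, $\int(g_\sigma-f)^2d\pi_{g_\sigma}\le CB^{-6}\psi(r,y)$, which is at most $Q_n(f)$ by Lemma 5.2. Hence $g_\sigma\in U_n(f)$. ∎

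**Proof of Theorem 3.1(ii).** The first assertion is Lemma 5.3(ii). For the others, choose $r$ and $y$ with $\psi(r,y)\gtrsim Q_n(f)$ and take the family from Lemma 5.5. We prove the lower bound for forecasts based on $m\in\{n,2n\}$ observations. The case $m=2n$ implies the bound for contractive estimators, by Lemma 5.4.

We may assume that the forecast takes values in $\mathbb I$. Apply it to $N_1,\dots,N_m$ and to $N_2,\dots,N_{m+1}$, which gives $\hat\lambda_{m+1}$ and $\hat\lambda_{m+2}$. Put

$$T=f(\hat\lambda_{m+1},N_{m+1})-\hat\lambda_{m+2}.$$

Write $P_\sigma$ and $E_\sigma$ for the stationary law under $g_\sigma$. Since $(f-g_\sigma)(X_{m+1})=f(X_{m+1})-\lambda_{m+2}$, stationarity and (2.2) give

$$4R'(\hat\lambda,g_\sigma)\ge E_\sigma\big(T-(f-g_\sigma)(X_{m+1})\big)^2.\tag{5.8}$$

Let $\lambda_t^\circ$ be computed from the counts by the recursion with $f$, starting from $\lambda_1^\circ=0$. On $\{\lambda_1\le B\}$, Lemma 5.1(iii) and (b) give

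$$|\lambda_t-\lambda_t^\circ|\le CB^{-3}r\qquad\text{for }t\ge m+2-B.\tag{5.9}$$

The events $E_I=\{(\lambda^\circ_{m+1},N_{m+1})\in I^{1/2}\}$ are disjoint and depend only on the counts. On $E_I\cap\{\lambda_1\le B\}$ we have $(f-g_\sigma)(X_{m+1})=\sigma_Ih_I$.

Split the counts into the last $B$ values $v$ and the earlier values $u$. Let $P_\sigma^*$ be $P_\sigma$ restricted to $\{\lambda_1\le B\}$. Let $P^u$ be the law of $B$ counts of the $f$-chain started at $\lambda^\circ_{m+2-B}$, which is a function of $u$. By (5.9) and Lemma 5.1(iv),

$$P^*_\sigma(u,v)\ge\tfrac12P_\sigma^*(u)P^u(v)\qquad\text{if all entries of }v\text{ are at most }B .$$

Suppose that $\lambda^\circ_{m+2-B}\le B^{1/2}$. By Lemma 5.1(i) and (ii), the words $v$ with entries at most $B$ and $(u,v)\in E_I$ have $P^u$-probability at least $\pi(I)$ minus a negligible term. This is at least $\pi(I)/2$.

The condition on $\lambda^\circ_{m+2-B}$ and the event $\{\lambda_1\le B\}$ have $P_\sigma$-probability tending to one. If $\sigma$ and $\sigma'$ differ only at $I$, property (c) therefore gives

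$$\sum_{(u,v)\in E_I}\min\{P^*_\sigma(u,v),P^*_{\sigma'}(u,v)\}\ge\pi(I)/8 .$$

Finally, $T^2+(T-h_I)^2\ge h_I^2/2$. Averaging (5.8) over $\sigma$, we obtain

$$4\max_\sigma R'(\hat\lambda,g_\sigma)\ge\frac1{32}\sum_{I\in\mathcal C}h_I^2\pi(I)\gtrsim Q_n(f).\qquad∎$$

For Section 4 we need the following known results on self-similar measures.

**Lemma 5.6.** *There is a set $\mathcal E\subset(0,1)$ of Hausdorff dimension zero such that the following holds for $a\in(0,1)\setminus\mathcal E$ and every $m\ge1$. Let $(W_k)$ be a stationary ergodic sequence in $\{0,\dots,m\}$ with entropy rate $h$, and let $\mu$ be the law of $\sum_{k\ge0}a^kW_k$.*

(i) *For $\mu$-almost every $x$,*
$$\lim_{r\to0}\frac{\log\mu([x-r,x+r])}{\log r}=\alpha:=\min\Big\{1,\frac h{\log(1/a)}\Big\}.$$

(ii) *If the $W_k$ are independent, take every value with positive probability, and $h>\log(1/a)$, then $\mu$ is absolutely continuous.*

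By Hochman ([8], Theorem 1.8), the maps $x\mapsto ax+j$, $0\le j\le m$, are exponentially separated for all $a$ outside a set of dimension zero. Under this condition, (i) is Theorem 1.1 of Jordan and Rapaport [9]. Part (ii) is Theorem 1.2 of Shmerkin [14]. The set $\mathcal E$ is the union of the exceptional sets over $m$.

By Egorov's theorem, (i) implies that for any fixed $\varepsilon,C>0$,

$$\sup_{|S'|\le r^{-(\alpha-\varepsilon)}}\mu\{x:\operatorname{dist}(x,S')\le Cr\}\longrightarrow0\qquad(r\to0).\tag{5.10}$$

**Proof of Theorem 4.1.** Let $1/q$ be the right side of (4.2), and let $\theta$ be the maximizer.

*Step 1: the upper bound.* Fix $f\in\mathcal F$ and $r\in\mathcal R$, and let $L\ge0$ be minimal with $\kappa_1^LM\le r$. Given $k$ consecutive counts, the next intensity lies in an interval of length at most $l_k=\kappa_1^kM$. Its right endpoint $b_k\le M$ depends only on these counts.

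Write $p_\lambda$ for the Poisson$(\lambda)$ distribution. On this interval we have $p_\lambda(y)\le e^{l_k}p_{b_k}(y)$. Since $p$ is a mixture of shifts of $p_{b_k}$, concavity gives $\sum_yp_{b_k}(y)^\theta\le e^{\Gamma(\theta)}$. Summing over the letters of a word $w$ of length $L+1$, from the last to the first, we get

$$\sum_wP(w)^\theta\le e^{M/(1-\kappa_1)}e^{(L+1)\Gamma(\theta)}\le Cr^{-\Gamma(\theta)/\chi}.$$

Each word confines the last state to at most two cells of length $r$. As $t\mapsto t^\theta$ is subadditive, $\sum_I\pi(I)^\theta\le Cr^{-\Gamma(\theta)/\chi}$.

The inequality $\theta\ge\theta_0$ is equivalent to $q\le\theta$. One row contains at most $C/r$ cells of positive mass. By Hölder's inequality and the definition of $q$, the cells in one row satisfy

$$\sum_I\pi(I)^q\le Cr^{-q\Gamma(\theta)/(\theta\chi)-(1-q/\theta)}=Cr^{-2sq}.$$

Using $\min\{u,v\}\le u^qv^{1-q}$, we find $\psi(r,y)\le Cn^{-(1-q)}$. By Lemma 5.2 and Theorem 3.1(i), both minimax risks are $\lesssim n^{-(1-q)}$.

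*Step 2: a least favourable function.* Fix an integer $m\ge1$ and $a\in(0,\kappa_1)\setminus\mathcal E$. In Steps 2–4, constants may depend on these choices and on the distribution $\nu$ chosen in Step 4.

Let $y_n$ be minimal with $\sum_{y>y_n}p(y)\le B^{-2}$. Then $y_n\to\infty$, $y_n=O(\log B)$, and $p(y_n+j)\gtrsim1$ for each fixed $j\ge0$. Fix an integer $j_0\ge4M/\kappa_2$, and put $y_0=y_n+j_0$ and $\delta=B^{-2}$. Define

$$f(\lambda,y)=M-a_y(M-\lambda)-\delta(y\wedge m),\qquad a_y=a\min\{1,(y_0-y)_+/j_0\}.$$

Then $f\in\mathcal F^\tau$ for a fixed $\tau>0$. The stationary intensities lie in $[M-c_0\delta,M]$, where $c_0=m/(1-a)$. A count $y\ge y_0$ resets the intensity to $x_0=M-\delta m$.

*Step 3: both minimax risks are $\gtrsim Q_n(f)$.* For forecasts this follows from Theorem 3.1(ii). For arbitrary estimators we use the resets.

For $\lambda\le M$ we have

$$p_\lambda(y)\ge p(y)(\lambda/M)^y.\tag{5.11}$$

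Hence $p_\lambda(y_0)\gtrsim1$ and $p_\lambda(y_0+1)\gtrsim1$ for $\lambda\in[M/2,M]$. It follows that $\psi(r,y_0+1)\gtrsim\psi(r,y)$ for every $y$. By Lemma 5.2 we can apply Lemma 5.5 in row $y_0+1$, with some $r$ such that $\psi(r,y_0+1)\gtrsim Q_n(f)$. The stationary intensities under each $g_\sigma$ lie in $[M/2,M]$.

For the chain started at $x_0$, let $\xi_k$ be the law of $X_k$ restricted to the event $\{N_1,\dots,N_{k-1}<y_0\}$. This measure is the same under $f$ and under every $g_\sigma$. Decomposing according to the last count that is at least $y_0$, we obtain

$$\pi_f=P_f(N_1\ge y_0)\sum_k\xi_k,\qquad \pi_{g_\sigma}\ge P_\sigma(N_1=y_0)\sum_k\xi_k .$$

Therefore $\pi_{g_\sigma}\ge\rho\,\pi_f$ for all $\sigma$, where $\rho\gtrsim1$. For any estimator,

$$R(\hat f,g_\sigma)\ge\rho\sum_{I\in\mathcal C}E_\sigma\int_I(\hat f-f+\sigma_Ih_I)^2\,d\pi_f .$$

By Lemma 5.5(c), the average over $\sigma$ is at least $\frac3{16}\rho\sum_Ih_I^2\pi_f(I)\gtrsim Q_n(f)$.

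*Step 4: a lower bound for $Q_n(f)$.* Let $\bar p$ be the law of $N\wedge m$ for $N\sim p$. For $L\le B$ and $w\in\{0,\dots,m\}^L$, consider the event

$$\Omega_w=\{N_{-k}\le y_n\text{ and }N_{-k}\wedge m=w_k\text{ for }0\le k<L\}.$$

Since $\delta y_nB\to0$, (5.11) and the choice of $y_n$ give

$$P(\Omega_w)\ge\frac12\prod_k\bar p(w_k).\tag{5.12}$$

On $\Omega_w$, the variable $(M-\lambda_1)/\delta$ lies in $\sum_{k<L}a^kw_k+[0,c_0a^L]$.

Let $\nu$ be a distribution on $\{0,\dots,m\}$ with $H(\nu)>0$. Let $\mu$ be the measure of Lemma 5.6 for independent $W_k\sim\nu$, and put $\chi_a=\log(1/a)$. Given $S$, let $S'$ be the image of its first coordinates under $\lambda\mapsto(M-\lambda)/\delta$. If $\sum_ka^kW_k$ has distance more than $(c_0+1)a^L$ from $S'$, then

$$d(X_1,S)\ge\delta a^L\qquad\text{on }\Omega_{(W_0,\dots,W_{L-1})}.\tag{5.13}$$

If $|S|\le a^{-L(\alpha-\varepsilon)}$, then by (5.10) this happens with probability tending to one as $L\to\infty$, uniformly in $S$. By the law of large numbers and $\bar p\ge p$ on $\{0,\dots,m\}$, we also have

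$$\prod_{k<L}\bar p(W_k)\ge e^{-L(K(\nu)+\varepsilon)}\prod_{k<L}\nu(W_k)$$

with probability tending to one. Summing (5.12) over the words with both properties yields

$$Q_n(f)\ge\min\Big\{a^{-L(\alpha-\varepsilon)}/n,\ \tfrac14(\delta a^L)^{2s}e^{-L(K(\nu)+\varepsilon)}\Big\}.$$

Note that $\alpha\chi_a=\min\{H(\nu),\chi_a\}$. Take $L=\lfloor\log n/(2s\chi_a+K(\nu)+\alpha\chi_a)\rfloor$. Let $n\to\infty$, then $\varepsilon\to0$ and $a\uparrow\kappa_1$, and optimize over $m$ and $\nu$. By Step 3, both minimax risks are at least $n^{-\gamma-o(1)}$. Comparison with Step 1 shows that $\gamma\ge1-q$.

If $H(p)>\chi$, choose instead $m$ and $a$ with $H(\bar p)>\chi_a$, and take $\nu=\bar p$. Then $\mu$ is absolutely continuous. So there is $c>0$ such that (5.13) holds with probability at least $1/2$ whenever $|S|\le ca^{-L}$. Consequently,

$$Q_n(f)\ge\min\{ca^{-L}/n,\ (\delta a^L)^{2s}/4\}.$$

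Choosing $a^L\asymp n^{-1/(2s+1)}$ gives the lower bound in (ii).

*Step 5: the exponent.* For $0<t\le1$, let $\nu_t(y)=p(y)^te^{-\Gamma(t)}$. Then $H(\nu_t)=\Gamma(t)-t\Gamma'(t)$ is strictly decreasing in $t$, and

$$H(\nu_t)+K(\nu_t)=\frac{H(\nu_t)-\Gamma(t)}t,\qquad \frac d{dt}\,\frac{\chi-\Gamma(t)}t=\frac{H(\nu_t)-\chi}{t^2}.$$

The maximizer $\theta$ therefore falls into one of three cases:

- $\theta=1$ and $H(p)\ge\chi$;
- $\theta<1$ and $H(\nu_\theta)=\chi$;
- $\theta=\theta_0$ and $H(\nu_\theta)<\chi$.

In each case, substitution shows that the ratio in (4.1) equals $1-q$ at $\nu_\theta$. Conditioning $\nu_\theta$ on $\{0,\dots,m\}$ and letting $m\to\infty$ gives $\gamma\le1-q$. This proves (4.2).

In the first case $1/q=2s+1$. If $H(p)<\chi$, the derivative above is negative at $t=1$, so that $1/q>2s+1$. This completes the proof of (ii) and (iii). ∎

**Proof of Theorem 4.2.** Constants may now depend on $f$. Put $r=n^{-1/(2s+1)}$.

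(i) Let $\chi=\log(1/\kappa_1)$. We first find $c>0$ and sets $\mathcal W_L$ of words of length $L$ such that, for large $L$,

$$|\mathcal W_L|\le e^{L(\chi-c)},\qquad P\big((N_1,\dots,N_L)\notin\mathcal W_L\big)\le Ce^{-cL}.\tag{5.14}$$

We use a blowing-up argument in the spirit of Marton [11]. Fix $h'\in(h(f),\chi)$. By the Shannon–McMillan theorem, some set of at most $e^{Lh'}$ words has probability at least $1/2$. Let $F$ be the $\ell^1$-distance of $(N_1,\dots,N_L)$ from this set.

By Lemma 5.1(ii), $E(F\mid\mathcal B_t)$ is a Lipschitz function of $N_t$ with constant $c_1=1+\kappa_2/(1-\kappa)$, and $E(F\mid\lambda_1)$ is Lipschitz in $\lambda_1$ with constant $1/(1-\kappa)$. Let $D_t=E(F\mid\mathcal B_t)-E(F\mid\mathcal B_{t-1})$. Symmetrization with an independent copy of $N_t$ gives, for $|v|\le1/c_1$,

$$E(e^{vD_t}\mid\mathcal B_{t-1})\le\exp\big(2\lambda_t(\cosh(c_1v)-1)\big)\le\exp(2c_1^2v^2\lambda_t).$$

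By (5.1), the process $\exp\big(u\lambda_{t+1}+u(1-\bar\kappa)\sum_{j\le t}\lambda_j-uAt\big)$ is a supermartingale. Hence $E\exp(u\sum_{t\le L}\lambda_t)\le Ce^{CuL}$ for small $u>0$. Combining these bounds by Hölder's inequality yields

$$Ee^{v(F-EF)}\le Ce^{Cv^2L}\qquad\text{for small }|v|.$$

Taking $v=-L^{-1/2}$ and using $P(F=0)\ge1/2$ shows that $EF=O(\sqrt L)$. It follows that $P(F>\varepsilon L)$ decays exponentially for each $\varepsilon>0$. The number of points of $\mathbb Z^L$ with $\ell^1$-norm at most $\varepsilon L$ is $e^{L\,o(1)}$ as $\varepsilon\to0$. Thus $\mathcal W_L=\{F\le\varepsilon L\}$ satisfies (5.14) for small $\varepsilon$.

Now choose a small $\eta>0$ and $L$ with $\kappa_1^L\asymp rn^{-\eta}$. Let $S$ contain a grid of mesh $rn^\eta$ on $\mathbb D$. In each row $y\le B$, add the intensities obtained by running the recursion from zero through the words in $\mathcal W_L$. Since $1/(nr)=r^{2s}$,

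$$Q_n(f)\lesssim r^{2s}n^{-\eta}+\frac{(rn^{-\eta})^{-1+c/\chi}}n+(rn^{-\eta})^{2s}+e^{-cL}(rn^\eta)^{2s}.$$

For small $\eta$, every term is smaller than $r^{2s}$ by a power of $n$.

(ii) The upper bound is (2.5). For the lower bound, put $W_k=N_{-k}\wedge m$ and $W_k'=N_{-k}-W_k$. Then

$$\lambda_1=\frac\omega{1-a}+b(V+V'),\qquad V=\sum_{k\ge0}a^kW_k,\quad V'=\sum_{k\ge0}a^kW_k'.$$

The entropy $\eta_m$ of $W_0'$ tends to zero as $m\to\infty$. The entropy rate of $(W_k)$ is at least $h(f)-\eta_m$. By Lemma 5.6(i), the law of $V$ has dimension at least $1-\eta_m/\log(1/a)$.

Apply the ergodic theorem to the logarithm of the probability function of $W_0'$. With probability tending to one, $(W_0',\dots,W'_{L-1})$ belongs to a fixed set of at most $e^{L(\eta_m+\varepsilon)}$ words. By Markov's inequality for the remaining terms, $V'$ lies within $Ca^L$ of a fixed set of this size with probability at least $0.8$.

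Suppose that $P(d(X_1,S)<a^L)\ge1/2$. Then $V$ lies within $Ca^L$ of a set of at most $|S|e^{L(\eta_m+\varepsilon)}$ points with probability at least $0.3$. For large $L$, (5.10) forces $|S|\ge a^{-L(1-\varepsilon')}$, where $\varepsilon'>0$ can be made arbitrarily small by the choice of $m$ and $\varepsilon$. Therefore

$$Q_n(f)\ge\min\{a^{-L(1-\varepsilon')}/n,\ a^{2sL}/2\}.$$

The choice $a^L\asymp r$ completes the proof. ∎

## References

[1] Barral, J. and Feng, D.-J. (2021). On multifractal formalism for self-similar measures with overlaps. *Math. Z.* **298** 359–383.

[2] Binev, P., Cohen, A., Dahmen, W., DeVore, R. and Temlyakov, V. (2005). Universal algorithms for learning theory. Part I: Piecewise constant functions. *J. Mach. Learn. Res.* **6** 1297–1321.

[3] Bühlmann, P. and McNeil, A.J. (2002). An algorithm for nonparametric GARCH modelling. *Comput. Statist. Data Anal.* **40** 665–683.

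[4] Cesa-Bianchi, N. and Lugosi, G. (2006). *Prediction, Learning, and Games*. Cambridge: Cambridge Univ. Press.

[5] Deng, R., Shen, G. and Chan, N.H. (2026). Nonparametric GARCH: An iterated neural estimator. arXiv:2611.04157.

[6] Doukhan, P. and Neumann, M.H. (2019). Absolute regularity of semi-contractive GARCH-type processes. *J. Appl. Probab.* **56** 91–115.

[7] Graf, S. and Luschgy, H. (2000). *Foundations of Quantization for Probability Distributions*. Lecture Notes in Math. **1730**. Berlin: Springer.

[8] Hochman, M. (2014). On self-similar sets with overlaps and inverse theorems for entropy. *Ann. of Math.* **180** 773–822.

[9] Jordan, T. and Rapaport, A. (2021). Dimension of ergodic measures projected onto self-similar sets with overlaps. *Proc. Lond. Math. Soc.* **122** 191–206.

[10] Kpotufe, S. (2011). k-NN regression adapts to local intrinsic dimension. In *Advances in Neural Information Processing Systems* **24**.

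[11] Marton, K. (1996). Bounding $\bar d$-distance by informational divergence: A method to prove measure concentration. *Ann. Probab.* **24** 857–866.

[12] Meister, A. and Kreiss, J.-P. (2016). Statistical inference for nonparametric GARCH models. *Stochastic Process. Appl.* **126** 3009–3040.

[13] Neumann, M.H. (2011). Absolute regularity and ergodicity of Poisson count processes. *Bernoulli* **17** 1268–1284.

[14] Shmerkin, P. (2014). On the exceptional set for absolute continuity of Bernoulli convolutions. *Geom. Funct. Anal.* **24** 946–958.

[15] Tsybakov, A.B. (2009). *Introduction to Nonparametric Estimation*. New York: Springer.

[16] Wechsung, M. and Neumann, M.H. (2022). Consistency of a nonparametric least squares estimator in integer-valued GARCH models. *J. Nonparametr. Stat.* **34** 491–519.

[17] Willems, F.M.J., Shtarkov, Y.M. and Tjalkens, T.J. (1995). The context-tree weighting method: Basic properties. *IEEE Trans. Inform. Theory* **41** 653–664.
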